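\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\const}{\mathfrak{c}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\begin{document}
\title[Return to Equilibrium by Gronwall's Inequality]{Return to Equilibrium for an Anharmonic Oscillator by Gronwall's Inequality}
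\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K\"onenberg's theorem that a weakly anharmonic oscillator coupled to a bosonic heat bath returns to equilibrium, exponentially fast for analytic states and observables. The Dyson expansion is replaced by one linear integral inequality for commutators with field operators. The harmonic oscillator is a special case. The proof works for every nonzero coupling constant, and it gives a better decay rate under a weaker condition on the potential.
\end{abstract}
\maketitle

\section{Introduction}

We consider a confined quantum particle in contact with an infinite gas of massless bosons at inverse temperature $\beta$. The gas carries local disturbances away, so the coupled system should forget its initial state and relax to thermal equilibrium. If the confining potential is harmonic and the coupling is of dipole form, the dynamics is linear and can be diagonalized \cite{Arai}. The problem is to show that relaxation survives an anharmonic perturbation $V$.

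For potentials that are Fourier transforms of measures, this was first done by Maassen \cite{Maassen}, in the setting of the quantum Langevin equation. He expanded the dynamics in a Dyson series and estimated the products of sines that arise from the nested commutators. Related models were treated in \cite{Spohn,FL}, and Maassen and Botvich \cite{MB} reorganized the series as a sum over rooted trees. K\"onenberg \cite[Theorems 2.3 and 4.2]{K} proved mixing with an exponential rate for the model studied here. He first treats the harmonic case by explicit formulas, and then applies Maassen's estimate to each term of the Dyson series of a three-point function.

We prove both theorems of \cite{K} at once and without an expansion. Let $B_t$ be a Weyl operator evolved with the anharmonic dynamics. The norm of its commutator with the position of the particle satisfies a closed linear Volterra inequality, so it decays by Gronwall's lemma. The same inequality then controls the commutator of $B_t$ with the other field operators of the Araki--Woods Fock space, including those that are not observables. Hence $B_t$ almost commutes with annihilation operators. These kill the thermal vacuum, and so the correlations of $B_t$ factorize.

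The integral inequality is adapted from the proof of Lieb--Robinson bounds for anharmonic lattices by Nachtergaele, Raz, Schlein and Sims \cite{NRSS}; see also \cite[Section 4]{NSSSZ} and \cite{ALN}. There it gives decay in space, with bounds that grow in time. Our contribution is to use it with a kernel that decays in time, and to apply it to annihilation operators. The remaining ingredients are familiar: the gluing of positive and negative frequencies \cite{JP}, Cook's argument as in \cite{Robinson}, and a contour shift and a final density argument as in \cite{K}. We use none of the lemmas of \cite{K}.

\subsection{Organization of the Paper}
The model is defined in Subsection \ref{sec:notation}. Section \ref{sec:main} contains Theorem \ref{thm:main}, the results of \cite{K} as Corollary \ref{cor:K}, three lemmas, and the proofs. Appendix \ref{app} rederives the known diagonalization of the harmonic dynamics. It is needed to interpret the model in terms of the oscillator, and it plays no part in the proof of Theorem \ref{thm:main}.

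\subsection{Notation and Definitions}\label{sec:notation}
Scalar products are antilinear on the left, and $\const$ stands for constants that do not depend on $t\ge0$. On a bosonic Fock space we write $\Phi(F)=(a(F)+a^*(F))/\sqrt2$ and $W(F)=e^{i\Phi(F)}$. The product $W(F)W(F')$ is a multiple of $W(F+F')$, and
\begin{equation}\label{eq:weyl}
W(F)W(F')W(F)^*=e^{-i\Im\ip{F}{F'}}\,W(F').
\end{equation}
Let $\h=L^2(\R^3)$ and $\f=\{f\in\h: |k|^{-1/2}f\in\h\}$. For $\lambda\in\R\setminus\{0\}$ the harmonic Hamiltonian on the Fock space over $\C\oplus\h$ is
\[
H=\tfrac12(p^2+q^2)+d\Gamma(|k|)+\lambda\, q\,\Phi(0\oplus|k|^{-1/2}\hat\rho)+\tfrac12\lambda^2\||k|^{-1}\hat\rho\|^2q^2,
\]
where $q=\Phi(1\oplus0)$ and $p=\Phi(i\oplus 0)$. Let $\A$ be the $C^*$-algebra generated by the $W(F)$ with $F\in\C\oplus\f$, and let $\tau_t(A)=e^{itH}Ae^{-itH}$. As in \cite{K} we assume the following.

\begin{hypothesis}\label{hyp}
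The form factor $\hat\rho$ is positive and radial. As a function of $r=|k|$ it extends to an even analytic function on the strip $|\Im z|\le2\pi/\beta$, and
\[
\sup_{|y|\le2\pi/\beta}\int_\R|\hat\rho(r+iy)|^2(1+|r|^3)\,dr<\infty .
\]
\end{hypothesis}

We shall shift contours only for analytic functions whose $L^1$-norms on horizontal lines are uniformly bounded. For such functions the contributions of the vertical sides vanish along a suitable sequence.

\smallskip\noindent\emph{The decay rate.} For $\Im z>0$ put
\[
G(z)=1-z^2+2\pi\lambda^2\int_\R\frac{z\,\hat\rho(w)^2}{z-w}\,dw .
\]
This is the function $D(z^2)$ of \cite{K}. Lowering the contour continues $G$ to $\Im z>-2\pi/\beta$. Since $z/(z-w)=1+w/(z-w)$, for each $y<2\pi/\beta$ we get
\begin{equation}\label{eq:G}
|G(z)-(1-z^2)|\le C_y\lambda^2\qquad(\Im z\ge-y),
\end{equation}
with $C_y$ independent of $\lambda$. Moreover $G(-\bar z)=\overline{G(z)}$, $G(0)=1$, and $\Im G(r)=-2\pi^2\lambda^2r\hat\rho(r)^2$ for real $r$. Thus $G$ has no real zeros, and by \eqref{eq:G} it has none in some strip around $\R$. Let $\hat\kappa\in(0,2\pi/\beta]$ be the half-width of the largest such strip. We fix $0<\kappa<\hat\kappa$; the range of $\kappa$ in \cite{K} is determined by the same absence of zeros. On $|\Im z|\le\kappa$ the function $(1+|z|^2)/|G(z)|$ is bounded. Set
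\begin{gather*}
u(k)=-\lambda\,|k|^{-1/2}\hat\rho(k)\big/\,\overline{G(|k|)},\\
K_j=2\pi\lambda^2\int_{\R+i\kappa}\frac{|z|^j\,|\hat\rho(z)|^2}{|G(z)G(-z)|}\,|dz|\qquad(j=1,2).
\end{gather*}
The constant called $\tilde\kappa$ in \cite{K} is $K_2$.

\smallskip\noindent\emph{The thermal representation.} Let $\varrho=(e^{\beta|k|}-1)^{-1}$, $\kk=\h\oplus\h$ and $\ell=|k|\oplus(-|k|)$. For $f\in\f$ put
\[
f_\beta=\sqrt{1+\varrho}\,f\oplus\sqrt\varrho\,\bar f\in\kk .
\]
On the Fock space over $\kk$, with vacuum $\Omega$, let $\Li=d\Gamma(\ell)$ and $\M=\{W(f_\beta):f\in\f\}''$. Then $\Li\Omega=0$ and $e^{it\Li}W(F)e^{-it\Li}=W(e^{it\ell}F)$. The vector $\Omega$ is cyclic and separating for $\M$ and defines a $\beta$-KMS state for this dynamics \cite{AW,BR}.

The harmonic dynamics is diagonalized by a symplectic bijection $v:\C\oplus\f\to\f$ with $v(1\oplus0)=u$; see Proposition \ref{prop:v}. Hence $\pi(W(F))=W((vF)_\beta)$ defines a representation of $\A$ with $\pi(\tau_t(A))=e^{it\Li}\pi(A)e^{-it\Li}$, in which $q$ becomes $\Phi(u_\beta)$. The equilibrium state of the harmonic system is $\omega=\ip{\Omega}{\pi(\cdot)\Omega}$.

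\smallskip\noindent\emph{The anharmonic dynamics.} Let $V(x)=\int e^{i\mu x}\nu(d\mu)$ be real-valued, where $\nu$ is a complex measure with $a_j=\int|\mu|^j\,|\nu|(d\mu)<\infty$ for $j=0,1,2$. Put
\[
Q=\int W(\mu u_\beta)\,\nu(d\mu),\qquad
\alpha_t(X)=e^{it(\Li+Q)}Xe^{-it(\Li+Q)}\quad(X\in\M).
\]
Then $Q=Q^*\in\M$, and $\alpha$ is the automorphism group of $\M$ denoted by $\alpha^Q$ in \cite{K}. The equilibrium state is provided by Araki's perturbation theorem, which holds for every self-adjoint $Q\in\M$ \cite[Section 5.4.1]{BR}, \cite{DJP}. It says that $e^{-\beta(\Li+Q)/2}\Omega$ is defined, that its normalization $\Omega_Q$ is cyclic and separating for $\M$, and that $\omega_Q=\ip{\Omega_Q}{\cdot\;\Omega_Q}$ is an $(\alpha,\beta)$-KMS state. In particular $\omega_Q$ is $\alpha$-invariant. The system $(\M,\alpha,\omega_Q)$ is \emph{mixing} if $\varphi(\alpha_t(X))\to\omega_Q(X)$ as $t\to\infty$ for all $X\in\M$ and all normal states $\varphi$.

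\begin{definition}[Analytic observables]
For $f\in\f$ define $f^\sharp:\R\to L^2(S^2)$ by $f^\sharp(r)(\Theta)=r^{1/2}f(r\Theta)$ and $f^\sharp(-r)=\overline{f^\sharp(r)}$ for $r>0$. Let $\Ra$ be the real vector space of those $f$ for which $f^\sharp$ extends analytically to $|\Im z|<\kappa$ with
\[
\sup_{|y|<\kappa}\int_\R\|f^\sharp(r+iy)\|^2(1+|r|)\,dr<\infty .
\]
The \emph{analytic observables} form the $*$-algebras
\[
\M^a=\operatorname{span}\{W(f_\beta):f\in\Ra\},\qquad
\A_0=\operatorname{span}\{W(F):vF\in\Ra\}.
\]
\end{definition}

In \cite{K} the analytic observables are built from $f=(ia|k|^{1/2}+b|k|^{-1/2})h$ with $a,b\in\R$ and $h$ in a space $H^2(\kappa)$. In the notation used there, $f^\sharp(z)=(iaz+b)\tilde h(z)$, so these $f$ belong to $\Ra$. Our classes therefore contain those of \cite{K}.

\section{Return to Equilibrium for the Anharmonic Oscillator}\label{sec:main}

\subsection{Statements and Discussion}

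\begin{theorem}[Return to Equilibrium]\label{thm:main}
Let $\lambda\ne0$ and $0<\kappa<\hat\kappa$, and suppose that $\gamma:=\kappa-K_1a_2>0$. Then $\alpha_t(X)\to\omega_Q(X)\mathbf 1$ weakly as $t\to\infty$, for every $X\in\M$. In particular $(\M,\alpha,\omega_Q)$ is mixing. For $A,B,C\in\M^a$,
\begin{equation}\label{eq:main}
\big|\ip{\Omega}{A\,\alpha_t(B)\,C\,\Omega}-\ip{\Omega}{AC\,\Omega}\,\omega_Q(B)\big|\le\const\, e^{-\gamma t}.
\end{equation}
\end{theorem}

The size $a_0$ of the potential does not enter the rate. With the constants of \cite{K} we obtain Theorems 4.2 and 2.3 of that paper.

\begin{corollary}\label{cor:K}
There is $\lambda_0>0$ such that the following holds for $0<|\lambda|<\lambda_0$ and $0<\kappa<\hat\kappa$.
\begin{enumerate}
\item If $\kappa>2(a_0+K_2a_2)$, then $(\M,\alpha,\omega_Q)$ is mixing. For $B\in\M^a$ and every state $\varphi=\ip{A\Omega}{\cdot\;A\Omega}$ with $A\in\M^a$,
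\[
|\varphi(\alpha_t(B))-\omega_Q(B)|\le\const\,e^{-(\kappa-2(a_0+K_2a_2))t}.
\]
\item For $A,B,C\in\A$ we have $\omega(A\tau_t(B)C)\to\omega(AC)\,\omega(B)$ as $t\to\infty$. If $A,B,C\in\A_0$, the difference is at most $\const\,e^{-\kappa t}$.
\end{enumerate}
\end{corollary}

\subsection{Auxiliary Statements}
The first lemma concerns the free motion of one boson.

\begin{lemma}\label{lem:free}
We have $u\in\Ra$ and $(\M^a)''=\M$. For $f,g\in\Ra$ and $t\ge0$,
\[
|\ip{f_\beta}{e^{it\ell}g_\beta}|\le\const\,e^{-\kappa t},\qquad
|\Im\ip{u_\beta}{e^{it\ell}u_\beta}|\le K_1e^{-\kappa t}.
\]
\end{lemma}

For $F\in\kk$ and a bounded operator $X$ on the Fock space over $\kk$, put
\[
\delta_F(X)=\sup_{\mu\in\R\setminus\{0\}}|\mu|^{-1}\,\|[W(\mu F),X]\|\in[0,\infty].
\]
This is a way to measure $[\Phi(F),X]$ with bounded operators only. The next lemma takes the place of the Dyson series.

\begin{lemma}\label{lem:comm}
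Let $g\in\f$ and $B_t=\alpha_t(W(g_\beta))$. The function $m(t)=\delta_{u_\beta}(B_t)$ is measurable and locally bounded on $[0,\infty)$, and for all $F\in\kk$,
\begin{equation}\label{eq:volterra}
\delta_F(B_t)\le|\Im\ip{F}{e^{it\ell}g_\beta}|+a_2\int_0^t|\Im\ip{F}{e^{i(t-s)\ell}u_\beta}|\;m(s)\,ds .
\end{equation}
\end{lemma}

The last lemma turns small commutators into small correlations.

\begin{lemma}\label{lem:vac}
For $F\in\kk$ and every bounded operator $X$,
\[
\big|\ip{W(F)\Omega}{X\Omega}-\ip{W(F)\Omega}{\Omega}\ip{\Omega}{X\Omega}\big|\le\tfrac12\big(\delta_F(X)+\delta_{iF}(X)\big).
\]
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By linearity it suffices to prove \eqref{eq:main} when $A,B,C$ are Weyl operators. Let $B=W(g_\beta)$ with $g\in\Ra$, and $B_t=\alpha_t(B)$.

\emph{Step 1: Commutators.} Take $F=u_\beta$ in \eqref{eq:volterra}. By Lemma \ref{lem:free},
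\[
e^{\kappa t}m(t)\le\const+K_1a_2\int_0^te^{\kappa s}m(s)\,ds ,
\]
and Gronwall's inequality gives $m(t)\le\const\,e^{-\gamma t}$. Insert this in \eqref{eq:volterra} and use Lemma \ref{lem:free} again. Since $a_2\int_0^te^{(\kappa-\gamma)s}ds\le K_1^{-1}e^{(\kappa-\gamma)t}$, we obtain
\begin{equation}\label{eq:decay}
\delta_{f_\beta}(B_t)+\delta_{if_\beta}(B_t)\le\const\,e^{-\gamma t}\qquad(f\in\Ra).
\end{equation}

\emph{Step 2: The vacuum expectation.} Since $(\Li+Q)\Omega=Q\Omega$,
\[
\Big|\frac{d}{dt}\ip{\Omega}{B_t\Omega}\Big|=|\ip{\Omega}{[Q,B_t]\Omega}|\le a_1m(t).
\]
Hence $\ip{\Omega}{B_t\Omega}=b+O(e^{-\gamma t})$ for some $b\in\C$.

\emph{Step 3: Factorization.} By \eqref{eq:decay} we may commute $C$ past $B_t$ with an error $O(e^{-\gamma t})$. The operator $(AC)^*$ is a multiple of some $W(f_\beta)$ with $f\in\Ra$. So Lemma \ref{lem:vac}, \eqref{eq:decay} and Step 2 give
\begin{align*}
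\ip{\Omega}{AB_tC\Omega}&=\ip{(AC)^*\Omega}{B_t\Omega}+O(e^{-\gamma t})\\
&=\ip{\Omega}{AC\Omega}\,b+O(e^{-\gamma t}).
\end{align*}
As $\M^a\Omega$ is dense and $\|B_t\|=1$, it follows that $B_t\to b\mathbf 1$ weakly. But $\ip{\Omega_Q}{B_t\Omega_Q}=\omega_Q(B)$ for all $t$, so $b=\omega_Q(B)$. This proves \eqref{eq:main}, and the weak convergence for all elements of $\M^a$.

\emph{Step 4: General observables.} Let $X\in\M$, $B\in\M^a$ and $Y\in\M'$. Invariance of $\omega_Q$ gives, for all $t$,
\[
\big\|\big(\alpha_t(X-B)-\omega_Q(X-B)\big)Y\Omega_Q\big\|\le2\|Y\|\,\|(X-B)\Omega_Q\| .
\]
Both $\M^a\Omega_Q$ and $\M'\Omega_Q$ are dense. Therefore $\alpha_t(X)\to\omega_Q(X)\mathbf 1$ weakly. The family $\alpha_t(X)$ is bounded, so it converges in every normal state.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:free}]
We have $u^\sharp(z)=-\lambda\hat\rho(z)/G(-z)$, so $u\in\Ra$. For $f,g\in\f$, polar coordinates give
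\begin{equation}\label{eq:glue}
\ip{f_\beta}{e^{it\ell}g_\beta}=\int_\R\frac{r}{1-e^{-\beta r}}\,\ip{f^\sharp(r)}{g^\sharp(r)}\,e^{itr}\,dr .
\end{equation}
The function $z/(1-e^{-\beta z})$ is analytic and $O(1+|z|)$ on $|\Im z|\le\kappa$. For $f,g\in\Ra$ the second factor continues to $\ip{f^\sharp(\bar z)}{g^\sharp(z)}$. Shifting the contour to $\R+iy$ and letting $y\uparrow\kappa$ proves the first bound. For $f=g=u$ the second factor is real and even, while the odd part of the first is $r/2$. Thus
\[
\Im\ip{u_\beta}{e^{it\ell}u_\beta}=-2\pi i\lambda^2\int_\R\frac{r\,\hat\rho(r)^2}{G(r)G(-r)}\,e^{itr}\,dr,
\]
and a shift to $\R+i\kappa$ proves the second bound.

Finally, let $f\in\f$, so that $f^\sharp$ is square integrable with weight $1+|r|$. Convolution of $f^\sharp$ with a centred Gaussian preserves the symmetry $f^\sharp(-r)=\overline{f^\sharp(r)}$ and yields an element of $\Ra$. As the width tends to zero, these convolutions converge to $f^\sharp$ in the weighted norm. By \eqref{eq:glue} the corresponding vectors of $\kk$ converge to $f_\beta$. Since $F\mapsto W(F)$ is strongly continuous, $(\M^a)''=\M$.
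\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comm}]
We pass to the interaction picture. Put
\[
\Gamma_s=e^{-is\Li}e^{is(\Li+Q)},\qquad Q_s=e^{-is\Li}Qe^{is\Li},\qquad X_s=e^{-is\Li}B_se^{is\Li}.
\]
Then $X_s=\Gamma_sB_0\Gamma_s^*$. As $Q$ is bounded, $\dot\Gamma_s=iQ_s\Gamma_s$ and $\dot X_s=i[Q_s,X_s]$ in the strong sense.

Fix $t$ and let $W=W(e^{-it\ell}F)$. The unitaries $U_s=W\Gamma_sW^*$ satisfy $\dot U_s=i(Q_s+R_s)U_s$, where by \eqref{eq:weyl}
\[
R_s=WQ_sW^*-Q_s=\int\big(e^{-i\mu\sigma(t-s)}-1\big)\,W(\mu e^{-is\ell}u_\beta)\,\nu(d\mu)
\]
and $\sigma(s)=\Im\ip{F}{e^{is\ell}u_\beta}$. The derivative of $U_s^*X_sU_s$ is $-iU_s^*[R_s,X_s]U_s$, and $U_t^*(WX_tW^*)U_t=WB_0W^*$. Hence
\[
U_t^*\,(WX_tW^*-X_t)\,U_t=WB_0W^*-B_0+i\int_0^tU_s^*[R_s,X_s]U_s\,ds .
\]
The left side has norm $\|[W(F),B_t]\|$. On the right, \eqref{eq:weyl} gives $\|WB_0W^*-B_0\|\le|\Im\ip{F}{e^{it\ell}g_\beta}|$, and
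\begin{align*}
\|[R_s,X_s]\|&\le|\sigma(t-s)|\int|\mu|\;\|[W(\mu u_\beta),B_s]\|\;|\nu|(d\mu)\\
&\le|\sigma(t-s)|\,\min\{2a_1,\;a_2m(s)\}.
\end{align*}
These bounds are homogeneous of degree one in $F$, so the resulting estimate holds for $\delta_F(B_t)$. The first entry of the minimum, with $F=u_\beta$, shows that $m$ is locally bounded. It is also lower semicontinuous, being a supremum of norms of strongly continuous families. The second entry gives \eqref{eq:volterra}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vac}]
The vectors
\[
\psi_\mu=e^{\mu^2\|F\|^2/4}\,W(\mu F)\Omega=\sum_{n\ge0}\frac{(i\mu/\sqrt2)^n}{n!}\,a^*(F)^n\Omega
\]
lie in the domain of the number operator, and $\frac{d}{d\mu}\psi_\mu=\frac{i}{\sqrt2}a^*(F)\psi_\mu$. Differentiating $\ip{\psi_\mu}{[W(\varepsilon F),X]\Omega}$ at $\varepsilon=0$ gives
\[
|\ip{\Phi(F)\psi_\mu}{X\Omega}-\ip{\psi_\mu}{X\Phi(F)\Omega}|\le\delta_F(X)\,\|\psi_\mu\| .
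\]
The same holds for the field $\Phi(iF)$, with $\delta_{iF}(X)$ on the right. Now $\Phi(F)+i\Phi(iF)=\sqrt2\,a(F)$ and $a(F)\Omega=0$. So for $0\le\mu\le1$,
\[
\Big|\frac{d}{d\mu}\ip{\psi_\mu}{X\Omega}\Big|\le\tfrac12\big(\delta_F(X)+\delta_{iF}(X)\big)\,e^{\|F\|^2/4}.
\]
Integrate over $[0,1]$ and multiply by $e^{-\|F\|^2/4}=\ip{W(F)\Omega}{\Omega}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K}]
Part (2) is Theorem \ref{thm:main} with $V=0$, applied to $\pi(A),\pi(B),\pi(C)$. Part (1) follows from the theorem once we know that $K_1\le2K_2$ for small $|\lambda|$, uniformly in $\kappa$.

For small $|\lambda|$, \eqref{eq:G} and Rouch\'e's theorem give a zero of $G$ near $1$, so that $\kappa<\pi/\beta$. Also by \eqref{eq:G}, $|G(\pm z)|\ge\frac12$ for $|z|\le\frac23$ and $|\Im z|\le\pi/\beta$. Splitting the integral $K_1$ at $|z|=\frac23$ yields $K_1\le\frac32K_2+C\lambda^2$, with $C$ independent of $\lambda$ and $\kappa$. On the other hand, Cauchy's theorem gives
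\[
\lambda^{-2}K_2\ge2\pi\int_\R\frac{r^2\hat\rho(r)^2}{|G(r)|^2}\,dr .
\]
By Fatou's lemma the right side tends to infinity as $\lambda\to0$, because $G(r)\to1-r^2$. Hence $C\lambda^2\le\frac12K_2$ for small $|\lambda|$.
\end{proof}

\begin{remark}
The introduction of \cite{K} raises the question of dispensing with analyticity. The proof above gives mixing for any $u\in\f$ with
\[
a_2\int_0^\infty|\Im\ip{u}{e^{it|k|}u}|\,dt<1 .
\]
To see this, replace $\Ra$ by the space of $g\in\f$ for which $\Im\ip{u}{e^{it|k|}g}$ is integrable in $t$. It contains all $e^{is|k|}u$, and all $g$ with $\ip{u^\sharp(r)}{g^\sharp(r)}=0$ almost everywhere. It is dense for the scalar product $\Re\ip{f_\beta}{g_\beta}$, since by \eqref{eq:glue} a vector orthogonal to the first family belongs to the second. Integrating \eqref{eq:volterra} in $t$, with $F=u_\beta$, shows that $m$ is integrable. Then $\delta_F(B_t)\to0$ for every $F$, by the Riemann--Lebesgue lemma and dominated convergence. Steps 2--4 now apply with $o(1)$ in place of $O(e^{-\gamma t})$.
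\end{remark}

\appendix
\section{The Harmonic Dynamics}\label{app}

The following diagonalization goes back to Arai \cite{Arai}; see also \cite[Theorem 2.1]{K}. We include a derivation from the spectral theorem for completeness. Let $\h_{\rm rad}\subset\h$ be the subspace of radial functions, and let $e=1\oplus0$.

\begin{proposition}\label{prop:v}
There is a unique bounded real-linear bijection $v:\C\oplus\h\to\h$ such that $ve=u$, $v(0\oplus h)=h$ for $h\perp\h_{\rm rad}$, and
\[
\tau_t(W(F))=W(v^{-1}e^{it|k|}vF).
\]
It preserves $\Im\ip{\cdot}{\cdot}$ and maps $\C\oplus\f$ onto $\f$.
\end{proposition}

The map $v$ of \cite{K} has the three defining properties, so the two agree.

\begin{proof}
We use a general fact about quadratic Hamiltonians, due to Berezin and proved in full in \cite{BD}. Let $H$ be the sum of $d\Gamma(h_0)$, with $h_0$ self-adjoint, a constant, and a symmetric pair creation and annihilation term with Hilbert--Schmidt kernel. Then $H$ is essentially self-adjoint, and $e^{itH}W(F)e^{-itH}=W(e^{tT}F)$, where $T$ is the real-linear operator on $\dom h_0$ given by $i[H,\Phi(F)]=\Phi(TF)$. Our $H$ has this form.

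On $\C\oplus\h$ define $M_0=1\oplus|k|^2$ and
\[
M(c\oplus h)=\big((1+\lambda^2\||k|^{-1}\hat\rho\|^2)c+\lambda\ip{\hat\rho}{h}\big)\oplus\big(\lambda c\hat\rho+|k|^2h\big).
\]
For real-valued $\xi,\zeta$ the commutation relations give
\[
T(\xi+i\zeta)=-M_0^{-1/4}MM_0^{-1/4}\zeta+iM_0^{1/2}\xi .
\]
The quadratic form of $M$ is $|c|^2+\||k|h+\lambda c|k|^{-1}\hat\rho\|^2$, so it is equivalent to that of $M_0$. By the L\"owner--Heinz inequality, for $|s|\le\frac12$ the operators $M^s$ and $M_0^s$ have the same domain, and the norms $\|M^s\cdot\|$ and $\|M_0^s\cdot\|$ are equivalent. Hence $S=M^{-1/4}M_0^{1/4}$ and $(S^*)^{-1}=M^{1/4}M_0^{-1/4}$ extend to bounded bijections. Both commute with complex conjugation and map $\C\oplus\f=\dom M_0^{-1/4}$ onto $\dom M^{-1/4}$.

For $z$ in the open first quadrant one checks that
\[
(M-z^2)^{-1}e=G(z)^{-1}\big(1\oplus\lambda(z^2-|k|^2)^{-1}\hat\rho\big).
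\]
Since $\hat\rho>0$, the cyclic subspace of $e$ is $\C\oplus\h_{\rm rad}$. By Stone's formula, the spectral measure of $M^{1/2}$ in $e$ is
\[
\frac{2r}{\pi}\Im\frac1{G(r)}\,dr=\frac{4\pi\lambda^2r^2\hat\rho(r)^2}{|G(r)|^2}\,dr\qquad(r>0).
\]
This is also the spectral measure of $|k|$ in the vector $|k|^{1/2}u$, which is cyclic in $\h_{\rm rad}$. So there is a unitary $U:\C\oplus\h\to\h$ with $UM=|k|^2U$ and $Ue=|k|^{1/2}u$ that is the identity on $\h_{\rm rad}^\perp$. Put
\[
v(\xi+i\zeta)=U\big(S\xi+i(S^*)^{-1}\zeta\big).
\]
This is a bounded symplectic bijection. It maps $\C\oplus\f$ onto $\f$, sends $e$ to $u$, and fixes $\h_{\rm rad}^\perp$. On the core $\dom M_0\cap\dom M_0^{-1}$ of $T$, substitution gives $vTF=i|k|vF$. Therefore $ve^{tT}=e^{it|k|}v$.

For uniqueness, note that the defining properties determine $v^{-1}$ on $\h_{\rm rad}^\perp$ and on the vectors $e^{it|k|}u$. The real span of the latter is dense in $\h_{\rm rad}$. Indeed, if $h$ is radial and $\Re\ip{h}{e^{it|k|}u}=0$ for all $t$, then $|r|\ip{h^\sharp(r)}{u^\sharp(r)}$ has vanishing Fourier transform, so $h=0$.
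\end{proof}

\end{document}
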